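\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\order{{\cal O}}
\def\ch{\mathrm{ch}}
\def\sh{\mathrm{sh}}
\def\cT{{\cal T}}
\def\cG{{\cal G}}
\def\cQ{{\cal Q}}

\begin{document}

\title{Counting the microstates of the charged BTZ black hole}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Abstract.}
The entropy of the charged BTZ black hole takes the Cardy form only
after some information about the horizon has been supplied by hand.
We obtain it instead by counting the states of an explicit quantum
system. The charged, rotating black hole is embedded in the D1-D5
system, where the electric charge becomes a hyperbolic
$SL(2,\mathbb Z)$ twist of the internal torus, with eigenvalue
$\lambda>1$. We solve the twisted theory at the orbifold point. For
$N=Q_1Q_5\to\infty$ it has $16\lambda^N/N$ ground states, which
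reproduces exactly the extremal Bekenstein-Hawking entropy
$N\ln\lambda$. At any temperature and angular velocity its entropy is
the Bekenstein-Hawking entropy plus an explicit positive remainder. The
remainder is of fourth order in the charge at high temperature, so that
the logarithmic term in the mass formula is derived, and it never
exceeds five percent. We then show that the extremal throat is connected
by a flat direction to the horizon of a supersymmetric black hole, which
suggests why the agreement at zero temperature is exact.

\section{Introduction}

The black hole of Ba\~nados, Teitelboim and Zanelli (BTZ) \cite{BTZ} is
the standard testing ground for the statistical interpretation of black
hole entropy. Gravity on three-dimensional anti-de Sitter space
(AdS$_3$) carries two Virasoro algebras with central charge $c=3l/2G$
\cite{BH}, and with this value the Cardy formula \cite{Cardy} gives the
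area law \cite{Strominger}. In string theory one can also say what the
states are. They belong to the conformal field theory (CFT) of the D1-D5
system \cite{SV,Maldacena}, and at weak coupling they are the
excitations of a long string \cite{MS}.

Much less is known about the electrically charged solution of the
Einstein-Maxwell theory \cite{BTZ,Clement,MTZ}. Its metric contains a
term $Q^2\ln r$, its mass depends on a subtraction radius $r_0$, and it
has a macroscopic entropy at zero temperature even when it does not
rotate. Cadoni, Melis and Setare \cite{CMS} found that the Cardy formula
gives the entropy of the static solution if one uses the mass
renormalized at $r_0=r_+$, the radius of the horizon. With this choice,
however, the renormalized mass is identically $r_+^2/8Gl^2$, and any
other choice gives a different entropy. The quantity to be explained
thus enters as an input.

Later work has sharpened the problem. Integrable charges are compatible
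with the full conformal group only for special boundary conditions
\cite{PRTT}, and it has been argued that the Cardy formula can overcount
the states of the charged hole \cite{JMS}. Cardy-like formulas for
charged black holes do give the area law \cite{BGH,BSZ}, but their
ground state data are read off from a double Wick rotation of the black
hole itself. General constructions of black hole microstates
\cite{Climent} likewise rely on the gravitational path integral. Most
recently, Zhao et al.\ \cite{Zhao}, following Ref.~\cite{FI}, have
described the charged solution as a CFT with a marginal coupling linear
in position. They recovered the $Q^2$ and $Q^4$ terms of the free energy
from holographic correlators, without specifying a microscopic theory.
To our knowledge the entropy has not been obtained from the spectrum of
a Hamiltonian defined independently of the black hole.

In this paper we give such a count, including rotation and the extremal
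limit. The only data are the number $N=Q_1Q_5$ and a hyperbolic integer
matrix, which encodes the charge. We will prove that the entropy $S$ of
the twisted D1-D5 orbifold satisfies, as $N\to\infty$,
\be\label{intro}
S_{BH}\le S<\tfrac{21}{20}\,S_{BH}
\ee
for every temperature and angular velocity, with equality on the left at
extremality. At high temperature the relative difference is
$\order(Q^4/T^4)$, and the prescription $r_0=r_+$ of Ref.~\cite{CMS}
comes out as a result. The agreement is not exact at intermediate
temperatures. We will also see that no formula based only on the central
charge and the coefficient of the logarithm can be exact for all
boundary theories.

Several ingredients are borrowed. Black holes with Sol horizons appear
in Ref.~\cite{CW}, and AdS$_2\times S^1\times S^3$ throats supported by
geodesics in the D1-D5 moduli space in Ref.~\cite{ART}. Ganor et al.\
\cite{Ganor} counted the ground states of strings on a mapping torus by
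fixed points of the monodromy, and the exponential growth of winding
sectors in Sol geometry is discussed in Ref.~\cite{MSS}. The orbifold
with position-dependent radii was compared with Janus geometries in
Refs.~\cite{AKTT,CGH}.

\section{The charged BTZ black hole}

We set the AdS radius to $l=1$ and use the action
\be\label{action}
I=\frac{1}{16\pi G}\int d^3x\sqrt{-g}\,
\left(R+2-4\pi G F_{\mu\nu}F^{\mu\nu}\right).
\ee
The Maxwell equations are solved locally by
$F=(4\pi G)^{-1/2}*d\phi$, and the remaining field equations become
\be\label{eom}
R_{\mu\nu}=-2g_{\mu\nu}+2\partial_\mu\phi\,\partial_\nu\phi,
\qquad \Box\phi=0 .
\ee
The black hole with charge $Q>0$ and angular velocity $|\Omega|<1$ is
\cite{Clement,MTZ}
\begin{align}
ds_3^2&=-f\gamma^2(dt-\Omega\,d\theta)^2+\frac{dr^2}{f}
+r^2\gamma^2(d\theta-\Omega\,dt)^2,\nonumber\\
f&=r^2-r_+^2-2m^2\ln\frac{r}{r_+},\qquad
\phi=\kappa(\theta-\Omega t),\label{metric}
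\end{align}
where $\theta\sim\theta+2\pi$, $r_+\ge m$ and
\be
\gamma=(1-\Omega^2)^{-1/2},\qquad \kappa=\sqrt{4\pi G}\,Q,\qquad
m=\kappa/\gamma .
\ee
For $\Omega=0$ the mass parameter of Ref.~\cite{CMS} is
$M=r_+^2/8G-\pi Q^2\ln r_+$.

The horizon is generated by $\partial_t+\Omega\partial_\theta$. It has
length $2\pi\gamma r_+$ and temperature
$T=(r_+-m^2/r_+)/2\pi\gamma$. Eliminating $r_+$ we find
\be\label{sbh}
S_{BH}=\frac{\pi\kappa}{2G}\left(x+\sqrt{1+x^2}\right),\qquad
x=\frac{\pi T}{\kappa(1-\Omega^2)} .
\ee
We will compare entropies at equal $T$, $\Omega$ and $Q$. No subtraction
radius appears in this comparison.

Every solution of Eq.~(\ref{eom}) lifts to type IIB supergravity. We
take a constant dilaton and
\begin{align}
ds_{10}^2&=ds_3^2+ds^2_{S^3}+e^{2\phi}dy^2+e^{-2\phi}dz^2+du^2+dv^2,
\nonumber\\
F_3&=2\left({\rm vol}_3+{\rm vol}_{S^3}\right),\label{lift}
\end{align}
where $S^3$ has unit radius and the dilaton is absorbed in the
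Ramond-Ramond form $F_3$. This form is closed and has $F_3^2=0$. It is
also co-closed, because the volume of the torus $(y,z,u,v)$ does not
depend on $\phi$. The Ricci tensor has components
$R^{(3)}_{\mu\nu}-2\partial_\mu\phi\,\partial_\nu\phi$ along the black
hole, $R^y{}_y=-R^z{}_z=-\Box\phi$ along the torus, and $2g_{ab}$ along
the sphere. Hence the equations $R_{MN}=\frac14F_{MPQ}F_N{}^{PQ}$ reduce
to Eq.~(\ref{eom}). For constant $\phi$ this is the near-horizon region
of $Q_1$ D1-branes and $Q_5$ D5-branes, with
\be\label{cc}
c=\frac{3}{2G}=6N,\qquad N=Q_1Q_5 .
\ee

Around the $\theta$ circle $\phi$ increases by $2\pi\kappa$. The metric
(\ref{lift}) is well defined if this shift is accompanied by the map
\be\label{mono}
A:(y,z)\mapsto(\lambda^{-1}y,\lambda z),\qquad \lambda=e^{2\pi\kappa}.
\ee
This map must preserve the lattice $\Lambda$ which defines the $(y,z)$
torus. In a basis of $\Lambda$ it is therefore a hyperbolic element of
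$SL(2,\mathbb Z)$, and the charge is quantized by
$\lambda+\lambda^{-1}=3,4,5,\dots$. Using Eqs.~(\ref{cc}) and
(\ref{mono}), the entropy (\ref{sbh}) becomes
\be\label{sbh2}
S_{BH}=N\ln\lambda\,\left(x+\sqrt{1+x^2}\right).
\ee
The classical limit is $N\to\infty$ at fixed $\lambda$.

\section{The boundary theory}

We rely on the usual identification of the D1-D5 CFT with a marginal
deformation of the symmetric orbifold ${\rm Sym}^N(T^4)$, and we work at
the orbifold point. The fermions are periodic in $\theta$. This
identification is the only physical assumption in the present section
and the next.

The boundary value of $\phi$ fixes the shape of the target torus, so
each of the $N$ copies has the Lagrangian
\be\label{seed}
{\cal L}=-\tfrac12\left[e^{2\phi}(\partial y)^2+e^{-2\phi}(\partial z)^2
+(\partial u)^2+(\partial v)^2\right]+{\cal L}_\psi,
\qquad \phi=\kappa(\theta-\Omega t).
\ee
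Here ${\cal L}_\psi$ describes four free massless Majorana fermions,
referred to an orthonormal frame. A fermion mass term would break the
$SO(4)$ R-symmetry, which the background (\ref{lift}) preserves. The
coupling is invariant under $\partial_t+\Omega\partial_\theta$. We call
the corresponding conserved charge $H_\Omega$ and study
\be\label{ZN}
Z_N={\rm Tr}\;e^{-\beta H_\Omega},\qquad \beta=1/T .
\ee

The twist $A$ acts in the same way on all copies and commutes with their
permutations. The Hilbert space therefore has the standard structure
\cite{DMVV}: it is the part with total length $N$ of a graded Fock space
of strands. A strand of length $w$ is one copy of the theory
(\ref{seed}) on a circle of length $2\pi w$, projected onto the states
invariant under $\mathbb Z_w$. We denote this invariant space by
${\cal H}_w$.

On such a strand $X=(y,z)$ obeys
\be\label{bc}
X(\theta+2\pi w)=A^wX(\theta)+\ell,\qquad \ell\in\Lambda .
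\ee
Shifting $X$ by a lattice vector $n$ changes $\ell$ by $(1-A^w)n$. The
configuration space thus splits into components labelled by
$\Lambda/(1-A^w)\Lambda$, whose number is
\be\label{Dw}
D_w=|\det(1-A^w)|=\lambda^w+\lambda^{-w}-2 .
\ee
Each component contains one constant configuration
$X_0=(1-A^w)^{-1}\ell$, which is a fixed point of $A^w$ on the torus
\cite{Ganor}. Within a component we define
\be
Y=e^{\phi}(y-y_0),\qquad Z=e^{-\phi}(z-z_0).
\ee
By Eqs.~(\ref{mono}) and (\ref{bc}) these fields are periodic. They are
also noncompact, since every nonzero lattice shift changes $\ell$.
Because $\partial\phi$ is constant and $(\partial\phi)^2=m^2$, we have
\be
e^{2\phi}(\partial y)^2=(\partial Y)^2+m^2Y^2
-\partial\cdot(Y^2\partial\phi),
\ee
and similarly for $Z$. The last term is a total derivative.

Before the projection, a strand therefore consists of $D_w$ copies of
one free theory, with two bosons of mass $m$, two massless compact
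bosons and four massless Majorana fermions. On these fields $H_\Omega$
acts as $H-\Omega J$. A quantum of momentum $p\in\mathbb Z/w$
contributes $\sqrt{p^2+m^2}-\Omega p$ if it is massive and
$|p|-\Omega p$ if it is massless. The momenta and windings of $u,v$
contribute a positive definite quadratic form, and the eight real
fermion zero modes give a degeneracy of 16.

The vacuum energy of a strand contains a local term proportional to $w$,
which diverges as $m^2$ times the logarithm of the cutoff. Since the
lengths add up to $N$, this term is the same in all states and we
subtract it. This is the freedom that corresponds to the choice of
$r_0$, and it has no effect on the entropy. What remains is the Casimir
energy. A massless boson gives $-1/12w$ and a periodic Majorana fermion
$+1/12w$. Adding the two massive bosons we obtain
\be\label{casimir}
e_w=\frac{b_w}{w},\qquad
b_w=\frac16+\frac1{\pi^2}\int_0^\infty dq\,
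\ln\left(1-e^{-\sqrt{q^2+(2\pi wm)^2}}\right).
\ee
The integral equals $-\pi^2/6$ at $wm=0$ and increases to zero as
$wm\to\infty$. Hence $b_w$ is positive and increases to $1/6$. In
particular $H_\Omega>0$ on every strand.

It remains to impose the projection. The generator of $\mathbb Z_w$ maps
$X(\theta)$ to $A^{-1}X(\theta+2\pi)$, and so it permutes the components
by $X_0\mapsto A^{-1}X_0$. Each orbit of length $w$ contributes to
${\cal H}_w$ exactly one copy of the free theory, and each shorter orbit
at most one. A point on a shorter orbit is fixed by some $A^d$ with
$d\le w/2$, so there are at most
$\sum_{d\le w/2}D_d=\order(\lambda^{w/2})$ such points. The number of
orbits of length $w$ is thus
\be\label{orbits}
n_w=\frac{\lambda^w}{w}+\order(\lambda^{w/2}).
\ee

\section{Statistical entropy}

We begin with the ground states. A single strand of length $N$ has
energy $e_N<1/6N$. Every other sector contains a strand with $w\le N/2$.
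Choose $w_0$ such that $b_{w_0}>1/12$. If $w\ge w_0$, this strand has
$e_w>1/6N$. If $w<w_0$, it has $e_w>b_1/w_0$, which also exceeds $1/6N$
for large $N$. All ground states then belong to the single long strand,
and by Eq.~(\ref{orbits}) their number is
\be\label{d0}
d_0=\frac{16\,\lambda^N}{N}+\order(\lambda^{N/2}),\qquad
\ln d_0=N\ln\lambda-\ln N+\order(1).
\ee
The leading term is exactly the extremal value of Eq.~(\ref{sbh2}), for
every allowed charge and every angular velocity.

Passing to finite temperature, let $\zeta_w$ be the partition function
of one copy of the free theory on a strand of length $w$. As
$w\to\infty$ the sums over momenta become integrals, the Casimir energy
vanishes, and the zero modes contribute at most a power of $w$.
Therefore $w^{-1}\ln(D_w\zeta_w)$ tends to
\begin{align}
\Phi=\ln\lambda-\int_{-\infty}^{\infty}dp\,\Big[&
2\ln\big(1-e^{-\beta(\sqrt{p^2+m^2}-\Omega p)}\big)
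+2\ln\big(1-e^{-\beta(|p|-\Omega p)}\big)\nonumber\\
&-4\ln\big(1+e^{-\beta(|p|-\Omega p)}\big)\Big]>0 .\label{Phi}
\end{align}
The long strand gives the lower bound $Z_N\ge n_N\zeta_N$. For an upper
bound we use the Fock space structure,
\be
\sum_N\nu^NZ_N=\prod_{w\ge1}\prod_{\alpha\in{\cal H}_w}
\left(1\mp\nu^we^{-\beta E_\alpha}\right)^{\mp1},
\ee
where the upper signs refer to bosonic states. Since $E_\alpha>0$, for
$0<\nu<1$ the logarithm of this product is at most
$(1-\nu)^{-1}\sum_w\nu^wD_w\zeta_w$. The sum converges for every
$\nu<e^{-\Phi}$, so that $Z_N\le{\rm const}\cdot\nu^{-N}$ for all such
$\nu$. The two bounds give
\be\label{limit}
\lim_{N\to\infty}\frac1N\ln Z_N=\Phi
\ee
at every temperature. The functions $\ln Z_N$ are convex in $\beta$ and
$\Phi$ is smooth, so the derivatives converge too. Up to terms $o(N)$,
which we drop from now on, the entropy is
$S=N(1-\beta\partial_\beta)\Phi$.

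To evaluate it we boost the momenta,
$p=\gamma(p'+\Omega\varepsilon')$, where $\varepsilon'$ is the energy
associated with $p'$. Then $\varepsilon-\Omega p=\varepsilon'/\gamma$
and $dp=\gamma(1+\Omega p'/\varepsilon')dp'$, and the term odd in $p'$
integrates to zero. We find $\Phi=\ln\lambda+2\pi\beta P(\gamma T)$,
where
\be
P(T_0)=\frac{2\pi}{3}T_0^2+\frac{2mT_0}{\pi}\sum_{j\ge1}\frac1j\,
K_1\!\left(\frac{jm}{T_0}\right)
\ee
is the pressure of the free fields at rest. Hence
$S=N[\ln\lambda+2\pi\gamma P'(\gamma T)]$. Using
$2\pi\gamma m=\ln\lambda$ and $x=\pi\gamma T/m$, we get
\be\label{smicro}
S=N\ln\lambda\left(1+\frac43x+B(x)\right),\qquad
B(x)=\frac2x\sum_{j\ge1}K_2\!\left(\frac{j\pi}{x}\right).
\ee

The relation of this expression to Eq.~(\ref{sbh2}) is made visible by
two classical formulas. Let $W(\omega)=(1+\omega^2)^{-5/2}$, and let
$h(\xi)$ be the distance from $\xi$ to the nearest odd integer. Then
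\be
K_2(a)=\frac{3}{a^2}\int_0^\infty W(\omega)\cos(a\omega)\,d\omega,\qquad
\sum_{j\ge1}\frac{\cos j\pi\xi}{j^2}
=\frac{\pi^2}{4}\left(h(\xi)^2-\frac13\right).
\ee
The sum and the integral converge absolutely and
$\int_0^\infty W=2/3$, so that
\be\label{rep}
\frac{S}{N\ln\lambda}=1+x+\frac{3x}{2}\int_0^\infty
h(\omega/x)^2\,W(\omega)\,d\omega .
\ee
On the first interval, $0\le\omega\le x$, we have $h=1-\omega/x$, and
\be\label{first}
\frac32\int_0^x(x-\omega)^2W(\omega)\,d\omega=x\sqrt{1+x^2}-x .
\ee
Indeed, both sides vanish at $x=0$ together with their first two
derivatives, and both have third derivative $3W(x)$. This interval
supplies precisely the square root in the area law. We arrive at
\be\label{main}
S=S_{BH}+N\ln\lambda\;\Delta(x),\qquad
\Delta(x)=\frac{3x}{2}\int_x^\infty h(\omega/x)^2\,W(\omega)\,d\omega .
\ee
From $0\le h\le1$ it follows at once that
\be\label{ends}
0<\Delta(x)\le\min\left(x,\frac{3}{8x^3}\right).
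\ee
The two entropies therefore agree both as $T\to0$ and as $T\to\infty$.

To bound the remainder uniformly, set $x_0=1/\sqrt6$. Since
$W''=(30\omega^2-5)(1+\omega^2)^{-9/2}$, the function $W$ is convex for
$\omega\ge x_0$. Suppose first that $x\ge x_0$. We divide the range of
integration into the intervals $\omega=x(2n\pm\xi)$, with $n\ge1$ and
$0\le\xi\le1$. There $h^2=(1-\xi)^2$ decreases with $\xi$ and has mean
$1/3$, whereas $W(2nx+x\xi)+W(2nx-x\xi)$ increases. By Chebyshev's
integral inequality we may replace $h^2$ by $1/3$, which gives
\be\label{cheb}
\Delta(x)\le\frac x2\int_x^\infty W\,d\omega
=\frac x6(1-\tau)^2(2+\tau),\qquad \tau=\frac{x}{\sqrt{1+x^2}} .
\ee
Consequently
\be
\frac{\Delta(x)}{x+\sqrt{1+x^2}}\le
\frac16\,\tau(1-\tau)^2\,\frac{2+\tau}{1+\tau}
\le\frac16\cdot\frac4{27}\cdot2=\frac4{81}<\frac1{20}.
\ee
Suppose next that $x\le x_0$. The inequality $24+7x\le25\sqrt{1+x^2}$
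shows that $1+\frac43x\le\frac{25}{24}(x+\sqrt{1+x^2})$. The function
$B$ is increasing, because $aK_2(a)$ is decreasing, and
Eq.~(\ref{cheb}) gives
\be
B(x_0)=\sqrt{1+x_0^2}-1-\frac{x_0}{3}+\Delta(x_0)
\le\frac{137}{21\sqrt{42}}-1<\frac1{136}.
\ee
Thus $S/S_{BH}<\frac{25}{24}+\frac1{136}<\frac{21}{20}$. This completes
the proof of Eq.~(\ref{intro}).

Some difference between a free theory and supergravity is to be
expected. Near extremality the entropies in excess of $N\ln\lambda$ are
in the ratio $(S_{BH}-N\ln\lambda)/(S-N\ln\lambda)\to3/4$. Curiously,
this is also the ratio found for D3-branes \cite{GKP}.

We can now return to the renormalized mass. Take $\Omega=0$ and define
$\rho=S/2\pi N=2GS/\pi$ from the microscopic entropy.
Equations~(\ref{sbh2}), (\ref{main}) and (\ref{ends}) give
$2\pi T=\rho-\kappa^2/\rho+\order(\kappa^4/\rho^3)$ at large $\rho$. We
integrate $dE=TdS$, use $N\kappa^2=\pi Q^2$, and absorb the integration
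constant in the zero of energy. The result can be written as
\be\label{cardy}
S=4\pi\sqrt{\frac{c\,l_0}{6}},\qquad
2l_0=E+\pi Q^2\ln\rho+\order\!\left(\frac{N\kappa^4}{\rho^2}\right).
\ee
This is the formula of Ref.~\cite{CMS}, with $\rho$ in the role of
$r_+$. Both the coefficient of the logarithm and the scale at which it
is evaluated have now been obtained from the spectrum.

The error term cannot be removed by any argument that uses only $c$ and
the coefficient of the logarithm. To see this, twist the $(u,v)$ torus
as well, and let the two twists have rates $\kappa_a\ge\kappa_b\ge0$.
The computation below Eq.~(\ref{lift}) gives the same metric
(\ref{metric}), with $\kappa^2=\kappa_a^2+\kappa_b^2$. In the orbifold
the numbers of fixed points multiply and the pressures add. The
derivation of Eq.~(\ref{limit}) is unchanged, and Eq.~(\ref{cardy})
still holds, but now
\be\label{general}
S\to2\pi N(\kappa_a+\kappa_b)\qquad (T\to0).
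\ee
The twists $A^5\oplus1$ and $A^4\oplus A^3$ thus have the same $c$ and
the same $Q$, whereas their zero-temperature entropies are
$5N\ln\lambda$ and $7N\ln\lambda$. In particular, the exact agreement in
Eq.~(\ref{d0}) is a property of the twist of a single two-torus, and it
calls for an explanation.

\section{The extremal limit and supersymmetry}

The black hole (\ref{metric}) is not supersymmetric, so its entropy is
not obviously independent of the coupling. We now relate it to a
supersymmetric solution, in the spirit of the attractor argument of
Ref.~\cite{DST}. We set $\Omega=0$. The results of the previous section
do not depend on what follows.

The lowest multiplets on AdS$_3\times S^3$ are described by
three-dimensional ${\cal N}=8$ supergravity with scalar manifold
$SO(8,n)/SO(8)\times SO(n)$ and gauge group $SO(4)$ \cite{NS}. We use
Eqs.~(2.9)--(2.11) of Ref.~\cite{CGM}, keeping one $SO(4)$ factor and
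converting to mostly plus signature. The gauging is given by the
four-form $\cT=L^1\wedge L^2\wedge L^3\wedge L^4$, where $L^k$ are rows
of the coset matrix $L$. With vanishing gauge fields the Lagrangian and
the supersymmetry variations are
\begin{align}
16\pi G\,{\cal L}&=R-P^{Ir}_\mu P^{Ir\,\mu}
+\tfrac1{12}\cT_{IJKL}\cT_{IJKL}-\tfrac16\cT_{rIJK}\cT_{rIJK},\nonumber\\
\delta\psi_\mu&=\left(\nabla_\mu+\tfrac14\cQ^{IJ}_\mu\Gamma^{IJ}
-\tfrac1{48}\gamma_\mu\cT_{IJKL}\Gamma^{IJKL}\right)\epsilon,\label{sugra}\\
\delta\chi^r&\propto\left(\gamma^\mu P^{Ir}_\mu\Gamma^I
+\tfrac16\cT_{rIJK}\Gamma^{IJK}\right)\epsilon .\nonumber
\end{align}
Here $I=1,\dots,8$ and $r=\hat1,\dots,\hat n$, while $\cQ$ and $P$ are
the compact and noncompact parts of $L^{-1}dL$.

Let $Y^{Ir}$ be the noncompact generators and take
$L=\prod_{i=1,2}e^{\phi_iY^{i+4,\hat\imath}}e^{\sigma_iY^{i\hat\imath}}$.
These four scalars are the only ones even under the sign changes of the
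directions $(1,5,\hat1,3)$, $(2,6,\hat2,3)$, $(3,4)$, $(7,8)$ and of
each $r\ge\hat3$. Every gauge field is odd under one of these
symmetries, so the truncation is consistent. Writing
$\ch_i=\cosh\sigma_i$ and $\sh_i=\sinh\sigma_i$, we have
\begin{gather}
P^{i\hat\imath}=d\sigma_i,\qquad P^{i+4,\hat\imath}=\ch_i\,d\phi_i,\qquad
\cQ^{i+4,i}=\sh_i\,d\phi_i,\nonumber\\
\cT_{1234}=\ch_1\ch_2,\qquad \cT_{\hat1234}=\sh_1\ch_2,\qquad
\cT_{\hat2134}=-\ch_1\sh_2,
\end{gather}
and the Lagrangian reduces to
\be\label{red}
16\pi G\,{\cal L}=R-\sum_{i=1,2}\left[(\partial\sigma_i)^2
+\ch_i^2\left((\partial\phi_i)^2-1\right)\right].
\ee
The $\phi_i$ are moduli, and the $\sigma_i$ are dual to operators of
dimension one. The twist acts on the tensor multiplets through
$H^2(T^4)$, which gives $\phi_i=k_i\theta$ with
$k_{1,2}=\kappa_a\pm\kappa_b$. For $\sigma_i=0$ we recover the charged
BTZ black hole, since $k_1^2+k_2^2=2\kappa^2$.

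Consider a throat AdS$_2\times S^1$ with constant $\sigma_i$ and a
circle of radius $b$. Its entropy is $2\pi Nb$. The $\theta\theta$
Einstein equation and the scalar equations are
\be\label{attr}
b^2=\frac{k_1^2\,\ch_1^2+k_2^2\,\ch_2^2}{\ch_1^2+\ch_2^2},\qquad
\ch_i\,\sh_i\left(b^2-k_i^2\right)=0,
\ee
and the remaining equations fix the AdS$_2$ radius to
$(\ch_1^2+\ch_2^2)^{-1/2}$. When a single torus is twisted,
$k_1=k_2=\kappa$, and Eq.~(\ref{attr}) is solved by $b=\kappa$ for
arbitrary $\sigma_i$. The extremal charged BTZ throat then belongs to a
continuous family, all of whose members have entropy $N\ln\lambda$. When
both tori are twisted there is no such family. In either case the
supremum over $\sigma_i$ of $2\pi Nb$, with $b$ given by the first
equation, is $2\pi Nk_1$. This is the orbifold result (\ref{general}).

The family contains a supersymmetric horizon. We take
$\phi_i=\kappa\theta$, $\sigma_i=\sigma(\varrho)$ and
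$ds^2=-a^2dt^2+d\varrho^2+b^2d\theta^2$. With $\cG=\Gamma^{1234}$ and
flat indices on the $\gamma$ matrices, we impose the three commuting
projections
\be
\gamma_\varrho\epsilon=\cG\epsilon,\qquad
\Gamma^{51}\epsilon=\Gamma^{62}\epsilon=\gamma_\theta\cG\epsilon,
\ee
which leave two supercharges. For $\epsilon\propto\sqrt a$ the
variations $\delta\psi_t$, $\delta\psi_\theta$ and $\delta\chi^r$ vanish
if, respectively,
\be\label{bps}
\frac{a'}{a}=\ch^2,\qquad
\frac{b'}{b}=\ch^2-\frac{2\kappa}{b}\,\sh,\qquad
\sigma'=\ch\left(\frac\kappa b-\sh\right),
\ee
and $\delta\psi_\varrho$ then vanishes too. Substitution shows that
these equations imply the field equations of (\ref{red}). In terms of
$s=\sinh\sigma$ and $\eta=\kappa/b$ they read
\be
\frac{ds}{d\ln a}=\eta-s,\qquad
\frac{d\eta}{d\ln a}=-\eta\left(1-\frac{2s\eta}{1+s^2}\right).
\ee
The fixed point $s=\eta=1$ is a member of the family (\ref{attr}). Its
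unstable direction is $\delta\eta=2\delta s$, and one branch enters the
region $0<\eta<s<1$. This region is invariant, and both variables
decrease in it, so the trajectory ends at the AdS$_3$ point $s=\eta=0$.
There $s\sim a^{-1}\ln a$, which corresponds to a source for the
dimension-one operator. We have thus found a supersymmetric,
asymptotically AdS$_3$ black hole with the same twist and the same
entropy as the extremal charged BTZ black hole.

In the orbifold, the supersymmetric completion of Eq.~(\ref{seed}) gives
the partners of $Y$ and $Z$ a mass $\kappa$. The fixed points are
unaffected. Each orbit now carries four states of zero energy, generated
by the zero modes of the two massless fermions. The helicity supertrace
of Ref.~\cite{MMS} absorbs one such quartet, so states with two
inequivalent strands do not contribute to it. States with several
identical strands contribute $\order(\lambda^{N/2})$, and the $n_N$ long
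strands all contribute with the same sign. The index therefore grows as
$\lambda^N/N$. If one assumes, as usual, that the index is independent
of the coupling and measures the degeneracy of the supersymmetric
horizon, the exact agreement in Eq.~(\ref{d0}) follows. We offer this as
an explanation, not as a proof of non-renormalization.

Nor do we claim that the charged BTZ black hole is the dominant saddle
of the full string theory at low temperature. A further scalar
$\sigma_3$ of the same type keeps its squared mass $-1$ in the throat.
This is below the AdS$_2$ stability bound $-1/2$, so the coldest
solutions (\ref{metric}) are expected to be unstable in this embedding.

To summarize, we have identified microstates for the charged, rotating
BTZ black hole. They are long strings attached to the periodic orbits of
a hyperbolic map of the torus. Their number gives the extremal entropy
exactly, determines the logarithmic term at high temperature, and
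reproduces the area law to better than five percent in between, with no
reference to the position of the horizon. The remainder in
Eq.~(\ref{main}) is a concrete target for perturbation theory away from
the orbifold point.

\end{document}
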